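\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\begin{document}

\title{\bf Direction-Dependent Power Spectrum of Warm Anisotropic Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the curvature power spectrum of warm inflation in a
locally rotationally symmetric Bianchi type I universe whose shear
is sustained by one or three vector fields. For a dissipation factor
independent of temperature, we solve the leading-order slow-roll
perturbation equations exactly, for any dissipation ratio, vector
backreaction and direction of the wave vector. For a dissipation
factor proportional to $T^p$, we solve them in the strong regime.
For weak backreaction, the quadrupole $g_*$ is linear in the number
of e-folds, whereas it is quadratic in cold inflation. The observed
limit on $g_*$ then allows a shear, in units of $\epsilon H$, about
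$10^2$ to $10^3$ times larger than in the cold single-vector model.
We give intermediate and logamediate examples that satisfy the
present constraints on the amplitude, tilt, tensor-scalar ratio and
quadrupole.
\end{abstract}

\section{Introduction}

Observations of the cosmic microwave background (CMB) show that the
primordial fluctuations are nearly scale invariant and isotropic.
Their amplitude is $2.1\times10^{-9}$, their spectral index is
$n_s=0.9649\pm0.0042$ from Planck or $0.974\pm0.003$ when ACT and
other data are added, and the tensor-scalar ratio obeys $r<0.036$
\cite{data}. A preferred axis would modulate the spectrum by a
factor $1+g_*\cos^2\theta$. The measurement $g_*=0.002\pm0.016$
\cite{KK} gives $|g_*|\lesssim0.03$.

Inflation explains this isotropy, since a cosmological constant
erases shear \cite{Wald}. Vector fields can maintain a shear of at
most slow-roll order \cite{MS}. The non-minimally coupled vector
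model \cite{GMV} is unstable \cite{HCP}, but Watanabe, Kanno and
Soda \cite{WKS} found a stable alternative in which the inflaton
multiplies the vector kinetic term. It predicts $g_*=-24IN_k^2$
\cite{cold}, where $I$ measures the vector backreaction and $N_k$ is
the number of e-folds after Hubble crossing. This requires
$I\lesssim3.5\times10^{-7}$, and accumulated vacuum fluctuations
make so small a value improbable \cite{BMPR,FO}. Cold models with
several vectors have also been studied \cite{triad}.

In warm inflation \cite{Berera}, the inflaton feeds a radiation bath
whose thermal noise generates the fluctuations. The isotropic
spectrum is well understood, including the growing mode that appears
when the dissipation increases with temperature \cite{GM,BBMR,MG}.
Warm models are often examined with the intermediate and logamediate
expansion laws \cite{Barrow}, which lie between de Sitter and
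power-law inflation.

Sharif and Saleem \cite{SS}, extending \cite{SK}, applied these laws
to warm vector inflation in a locally rotationally symmetric (LRS)
Bianchi I universe with scale factors $a=b^n$. They reported
agreement with the data for $n\approx0.5$. Their spectrum does not
depend on direction, and their isotropic stress cannot sustain
$n\neq1$. Kanno, Mukuno, Soda and Ueda \cite{KMSU} later constructed
consistent warm anisotropic backgrounds with the coupling of
\cite{WKS} and a constant dissipation ratio. They left the
observable consequences open, and to our knowledge the spectrum has
not been computed since.

In this paper, we compute it, allowing for a temperature-dependent
dissipation factor and for a triad of vectors as in \cite{SS}. The
main results are the exact spectrum (\ref{exact}), the
strong-dissipation spectrum (\ref{strong}) and the quadrupoles
(\ref{g1}), (\ref{g2}) and (\ref{g3}). Section \textbf{2} contains
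the background and perturbation equations, which are solved in
section \textbf{3}. Section \textbf{4} compares the intermediate and
logamediate models with the data, and section \textbf{5} concludes.

\section{Basic Formalism and Perturbations}

We set $8\pi G=1$ and consider the action
\begin{equation*}
\mathcal{S}=\int d^4x\sqrt{-g}\Big[\frac{R}{2}-\frac12(\partial\phi)^2
-V(\phi)-\frac{f^2(\phi)}{4}\sum_{A=1}^3
F^A_{\alpha\beta}F^{A\alpha\beta}\Big].
\end{equation*}
The inflaton also interacts with a perfect radiation fluid of density
$\rho_r=C_rT^4$ and velocity $U^\alpha$, which is neutral under the
vectors. The standard description of this interaction is
\cite{BBMR,MG}
\begin{eqnarray}\nonumber
\Box\phi-V_\phi-\frac12ff_\phi\sum_AF^A_{\alpha\beta}F^{A\alpha\beta}
&=&\eta U^\alpha\partial_\alpha\phi-\xi,\\\label{eom}
\nabla^\alpha T^{(r)}_{\alpha\beta}
&=&-(\eta U^\alpha\partial_\alpha\phi-\xi)\partial_\beta\phi.
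\end{eqnarray}
The noise obeys
$\langle\xi(x)\xi(x')\rangle=2\eta T\delta^4(x-x')/\sqrt{-g}$. The
dissipation factor is $\eta=C(\phi)T^p$ with $0\leq p<4$, and we
assume $T\gg H$.

The LRS Bianchi I line element is
\begin{equation*}
ds^2=-dt^2+a^2(t)dx^2+b^2(t)(dy^2+dz^2).
\end{equation*}
With $H_1=\dot a/a$ and $H_2=\dot b/b$, we define
\begin{equation*}
\bar a=(ab^2)^{\frac13},\quad H=\frac{\dot{\bar a}}{\bar a},\quad
\Sigma=\frac{H_2-H_1}{3},\quad n=\frac{H_1}{H_2},\quad
Q=\frac{\eta}{3H},\quad\epsilon=-\frac{\dot H}{H^2}.
\end{equation*}
The $A$th vector has an electric field along the $A$th axis.
Maxwell's equations give the densities $\rho_1\propto(fb^2)^{-2}$
and $\rho_2=\rho_3\propto(fab)^{-2}$. We write
$\rho_E=\rho_1+2\rho_2$ and $\Delta=(\rho_1-\rho_2)/\rho_E$, so that
$\Delta=1$ is a single vector and $\Delta=0$ is an isotropic triad.
The background equations are
\begin{eqnarray}\nonumber
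&&3H^2=3\Sigma^2+\tfrac12\dot\phi^2+V+\rho_r+\rho_E,\qquad
-\dot H=3\Sigma^2+\tfrac12\dot\phi^2+\tfrac23(\rho_r+\rho_E),\\\nonumber
&&\ddot\phi+3H(1+Q)\dot\phi+V_\phi=2\frac{f_\phi}{f}\rho_E,\qquad
\dot\rho_r+4H\rho_r=\eta\dot\phi^2,\\\label{bg}
&&\dot\Sigma+3H\Sigma=\tfrac23\Delta\rho_E.
\end{eqnarray}
For any isotropic stress the last equation has no source. A constant
$n\neq1$ means $\Sigma\propto H$, which then forces $\epsilon=3$. The
background of \cite{SS} therefore cannot inflate.

A slowly varying $\rho_E$ requires $f_\phi\dot\phi/f\simeq-2H$. Let
$I=2f_\phi\rho_E/(fV_\phi)$, with $0<I<1$, be the fraction of the
potential force balanced by the vectors. In slow roll,
Eqs.(\ref{bg}) give $3H(1+Q)\dot\phi=-(1-I)V_\phi$ and
\begin{eqnarray}\nonumber
&&(1+Q)\dot\phi^2=2(1-I)\epsilon H^2,\qquad
\rho_r=\tfrac34Q\dot\phi^2,\qquad\rho_E=\tfrac32I\epsilon H^2,\\\label{sr}
&&1-n=\frac{3\Sigma}{H}=I\Delta\epsilon.
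\end{eqnarray}
For $\Delta=1$, these are the relations of \cite{KMSU}. Given an
expansion law, a dissipation law and $I$, they determine $\phi(t)$,
$V\simeq3H^2$ and $f\propto\bar a^{-2}(I\epsilon H^2)^{-1/2}$.

We now perturb this background in the spatially flat gauge. We work
at leading order in slow roll, where the metric perturbations, the
shear and the variation of the coefficients are dropped. A prime
denotes $d/dN$ with $N=\ln\bar a$, and
\begin{equation*}
x=\frac{k}{\bar aH},\quad\zeta=-\frac{H\delta\phi}{\dot\phi},\quad
\delta=\frac{\delta\rho_r}{\rho_r},\quad
\nu=\frac32(1+Q),\quad m=\frac{4I}{1-I},\quad\mu=2\nu m.
\end{equation*}
Inflation is assumed to end at a fixed value of $\phi$, so the
observed curvature perturbation is $\zeta$ at $x=e^{-N_k}$.

In conformal time $\tau$, the comoving displacement and magnetic
fields obey $\nabla\cdot\mathbf{D}_A=0$,
$\partial_\tau\mathbf{D}_A=\nabla\times(f^2\mathbf{B}_A)$ and
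$\partial_\tau\mathbf{B}_A=-\nabla\times(f^{-2}\mathbf{D}_A)$. Since
$\delta f/f=2\zeta$, eliminating $\mathbf{B}_A$ gives
\begin{equation}\label{max}
f^2\partial_\tau(f^{-2}\partial_\tau\delta\mathbf{D}_A)
+k^2\delta\mathbf{D}_A=4k^2\zeta\,\mathbf{D}_A^{\perp},
\end{equation}
where $f\propto\tau^2$ and $\perp$ denotes the part orthogonal to
$\mathbf{k}$. Only one combination of the $\delta\mathbf{D}_A$ acts
back on the inflaton, and the direction of $\mathbf{k}$ enters its
equation through one number. These are
\begin{equation}\label{S}
\chi=\frac{\sum_A\mathbf{D}_A\cdot\delta\mathbf{D}_A}{2\sum_AD_A^2},\qquad
S=\frac{\sum_A|\mathbf{D}_A^\perp|^2}{\sum_AD_A^2}
=\frac23-\Delta\Big(\cos^2\theta-\frac13\Big),
\end{equation}
where $\theta$ is the angle between $\mathbf{k}$ and the symmetry
axis. We have $\delta\rho_E/\rho_E=4(\chi-\zeta)$ and
$\delta\eta/\eta=p\delta/4$, and the background vector force is
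$IV_\phi=-\mu H\dot\phi/4$. Equations (\ref{eom}) and (\ref{max})
thus become
\begin{eqnarray}\label{p1}
&&\zeta''+2\nu\zeta'+x^2\zeta+\mu(\zeta-\chi)-\tfrac34pQ\delta=\hat\xi,\\\label{p2}
&&\chi''+5\chi'+x^2(\chi-2S\zeta)=0,\\\label{p3}
&&\delta'+(4-p)\delta+8\zeta'-\tfrac43x^2v=\frac{4\hat\xi}{3Q},\qquad
v'+3v=3\zeta-\tfrac14\delta.
\end{eqnarray}
Here $v$ is the rescaled velocity potential of the fluid and
$\hat\xi=-\xi/(H\dot\phi)$. Absorbing the factor $k^3/2\pi^2$ into
the Fourier modes, we have
\begin{equation}\label{noise}
\langle\hat\xi(N)\hat\xi^*(N')\rangle=\mathcal{A}x^3\delta(N-N'),\qquad
\mathcal{A}=\frac{3QH^3T}{\pi^2\dot\phi^2},
\end{equation}
and the power spectrum is $\mathcal{P}=\langle|\zeta|^2\rangle$. For
$m=0$ and $p=3$, Eqs.(\ref{p1}) and (\ref{p3}) reduce to those of
\cite{MG}.

Outside the horizon, $\chi$ tends to a constant. The quantities
$\zeta-\chi$ and $\delta$ behave as $e^{sN}$, where
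\begin{equation*}
(s^2+2\nu s+\mu)(s+4-p)+6pQs=0.
\end{equation*}
Write this cubic as $s^3+c_2s^2+c_1s+c_0$. All its coefficients are
positive, and $c_2c_1>c_0$ because $c_2>4-p$ and $c_1>\mu$. By the
Routh--Hurwitz criterion, all three roots have negative real part.
Thus $\zeta$ relaxes to $\chi$ for every $Q$, $I$ and $0\leq p<4$. We
call the slowest rate $\gamma$. For $m\ll1$,
\begin{equation}\label{gam}
\gamma=m\,\frac{(4-p)(1+Q)}{4-p+(4+p)Q}.
\end{equation}
Slow-roll terms do not compete with this small rate, because a
constant $\zeta=\chi$ is a time translation of the background. If
$\gamma$ varies, $\gamma N_k$ stands for $\int\gamma\,dN$. Over many
e-folds the neglected shear also changes the relative weights of the
vectors, which gives relative corrections of order
$I\int\epsilon\,dN$.

One consequence is immediate. For a single vector and $\theta=0$,
Gauss's law gives $\chi=0$. If $\gamma N_k\gg1$, the spectrum then
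vanishes along the axis, which is excluded at any temperature and
dissipation. A viable model must have either $\gamma N_k\ll1$ or
$|\Delta|\ll1$. In both cases, Eq.(\ref{S}) gives
\begin{equation}\label{gdef}
g_*=-\Delta\,\frac{\partial\ln\mathcal{P}}{\partial S}.
\end{equation}

\section{Scalar Power Spectrum}

We treat separately the cases in which the dissipation factor does
not and does depend on temperature.

\subsection{Case 1: $\eta=\eta(\phi)$}

For $p=0$, the fluid drops out of Eqs.(\ref{p1}) and (\ref{p2}). We
first take $\gamma N_k\gg1$, with arbitrary $Q,m,S>0$. Let
$D=x\,d/dx$, and suppose that $G(x)$ and $K(x)$ solve the adjoint
equations
\begin{equation}\label{adj}
[D(D+2\nu)+\mu+x^2]G=2Sx^2K,\qquad[D(D+5)+x^2]K=\mu G,
\end{equation}
with $G(0)=0$ and $K(0)=1/5$. Direct differentiation shows that
\begin{equation*}
(G\zeta'-G'\zeta+2\nu G\zeta+K\chi'-K'\chi+5K\chi)'=G\hat\xi.
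\end{equation*}
As $x\to0$, the bracket tends to the final value of $\chi$, which is
also that of $\zeta$. The noise therefore produces
$\zeta=\int G\hat\xi\,dN$, and Eq.(\ref{noise}) gives
\begin{equation}\label{PG}
\mathcal{P}=\mathcal{A}\int_0^\infty x^2G^2dx.
\end{equation}

Cold two-field systems with strong mixing were recently solved by
superposing free modes with a hypergeometric weight \cite{mix}. We
use the same idea here, with the spherical Bessel function $j_2$ as
kernel:
\begin{equation}\label{ans}
G=\int_0^1w(q)j_2(qx)\frac{dq}{q},\qquad
x^2K=\mu\int_0^1\frac{w(q)}{1-q^2}j_2(qx)\frac{dq}{q}.
\end{equation}
The second of Eqs.(\ref{adj}) holds for any $w$, because
$x^2D(D+5)K=(D-2)(D+3)(x^2K)$ and
$(D-2)(D+3)j_2(qx)=-q^2x^2j_2(qx)$. On $j_2(qx)$, the operator $D$
acts as $\vartheta=q\,d/dq$, and $x^2$ acts as
$-q^{-2}(\vartheta-2)(\vartheta+3)$. After integration by parts, the
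first of Eqs.(\ref{adj}) becomes
\begin{equation}\label{weq}
\vartheta(\vartheta-5)w=q^2\Big[\vartheta(\vartheta-2\nu)+\mu
-\frac{2S\mu}{1-q^2}\Big]w.
\end{equation}
In the variable $u=q^2$, this is a Riemann equation. Its exponents
are $(0,\frac52)$ at $u=0$, $(\lambda_1,\lambda_2)$ at $u=1$ and
$(-\alpha_1,-\alpha_2)$ at infinity, where
\begin{equation}\label{roots}
\alpha_1+\alpha_2=\nu,\quad\alpha_1\alpha_2=\frac{\mu}{4},\qquad
\lambda_1+\lambda_2=\frac{3Q}{2},\quad\lambda_1\lambda_2=\frac{S\mu}{2}.
\end{equation}
We take the solution $w=C_0u^{5/2}\Phi(u)$, with
\begin{equation}\label{Phi}
\Phi(u)=(1-u)^{\lambda_1}\,{}_2F_1\Big(\frac52+\lambda_1-\alpha_1,\,
\frac52+\lambda_1-\alpha_2;\,\frac72;\,u\Big).
\end{equation}
By Euler's transformation, $\Phi$ is symmetric in $\lambda_1$ and
$\lambda_2$, and hence real. The boundary terms at $q=0$ vanish
because $w=O(q^5)$. Those at $q=1$ are combinations of $w$ and
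$(1-q)\,dw/dq$, since the second-derivative coefficient vanishes
there. They are zero because Eq.(\ref{roots}) implies
$\mathrm{Re}\,\lambda_i>0$. Thus (\ref{ans}) solves (\ref{adj}), and
$G(0)=0$.

The condition $K(0)=1/5$ reads $\mu\int_0^1w(1-u)^{-1}du=6$. We use
the formula \cite{GR}
\begin{equation*}
\int_0^1u^{c-1}(1-u)^{\ell-1}{}_2F_1(e_1,e_2;c;u)\,du
=\frac{\Gamma(c)\Gamma(\ell)\Gamma(c+\ell-e_1-e_2)}
{\Gamma(c+\ell-e_1)\Gamma(c+\ell-e_2)},
\end{equation*}
valid when $c$, $\ell$ and $c+\ell-e_1-e_2$ have positive real parts.
Here these three numbers are $\frac72$, $\lambda_1$ and $\lambda_2$,
so
\begin{equation}\label{C0}
C_0=\frac{4}{5\sqrt\pi}\,
\frac{\Gamma(\alpha_1)\Gamma(\alpha_2)}{\Gamma(\lambda_1)\Gamma(\lambda_2)}.
\end{equation}
The Plancherel identity for the Hankel transform gives
$\int x^2G^2dx=\frac\pi2\int w^2q^{-4}dq$. Equation (\ref{PG}) then
yields the thermal spectrum
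\begin{equation}\label{exact}
\boxed{\;\mathcal{P}=\frac{12QH^3T}{25\pi^2\dot\phi^2}
\left[\frac{\Gamma(\alpha_1)\Gamma(\alpha_2)}
{\Gamma(\lambda_1)\Gamma(\lambda_2)}\right]^2
\int_0^1u^{5/2}\,\Phi^2(u)\,du.\;}
\end{equation}
No expansion in $Q$, $I$ or $\Delta$ has been made.

For $Q\to\infty$ at fixed $m$, we have $\alpha_1\to m/2$,
$\lambda_1\to mS$ and $\alpha_2-\lambda_2\to\frac32+\beta$, where
$\beta=m(S-\frac12)$. With $u=y/\nu$, the function $\Phi$ tends to
${}_1F_1(\frac52+\beta;\frac72;-y)$. The Plancherel identity applied
to $x^{2\beta}e^{-x^2/4}$ gives, for $\beta>-\frac34$,
\begin{equation*}
\int_0^\infty y^{\frac52}\,{}_1F_1\Big(\frac52+\beta;\frac72;-y\Big)^2dy
=\frac{225\pi}{2^{\frac{15}{2}+2\beta}}
\frac{\Gamma(\frac32+2\beta)}{\Gamma(\frac52+\beta)^2}.
\end{equation*}
Let $\mathcal{P}_0=\sqrt{3\pi Q}\,H^3T/(4\pi^2\dot\phi^2)$ be the
usual strong-regime spectrum for $m=p=0$ \cite{GM}. We obtain
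\begin{equation}\label{closed}
\frac{\mathcal{P}}{\mathcal{P}_0}=\Big(\frac{3Q}{4}\Big)^{2\beta}
\frac{\Gamma(\frac32+2\beta)}{\Gamma(\frac32)}
\left[\frac{\Gamma(\frac52)\Gamma(\frac m2)}
{\Gamma(\frac52+\beta)\Gamma(mS)}\right]^2.
\end{equation}
For a nearly isotropic triad, $S\simeq\frac23$. With
$\Psi=d\ln\Gamma(y)/dy$, Eq.(\ref{gdef}) gives
\begin{equation}\label{g1}
g_*=-2m\Delta\Big[\ln\frac{3Q}{4}+\Psi\Big(\frac32+\frac m3\Big)
-\Psi\Big(\frac52+\frac m6\Big)-\Psi\Big(\frac{2m}{3}\Big)\Big].
\end{equation}

Since $N_k\gg1$, the remaining regime is $m\ll1$ with $\gamma N_k$
arbitrary. We take $m\ln(2+Q)\ll1$, so that the inflaton follows the
$m=0$ solution $\zeta_0(x)$ until a few e-folds after Hubble
crossing. Integrating Eq.(\ref{p2}) against $3j_2(x)/x^2$ shows that
$\chi$ freezes at $2S\bar\zeta$, where
$\bar\zeta=3\int_0^\infty j_2\zeta_0\,dx/x$. The subsequent
relaxation gives
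\begin{equation}\label{relax}
\zeta=z\,\zeta_0(0)+2S(1-z)\bar\zeta,\qquad z=e^{-\gamma N_k}.
\end{equation}

We need the correlations of the two terms. The response of
$\zeta_0(0)$ to the noise is the regular solution of
$[D(D+2\nu)+x^2]G_0=0$ with $G_0(0)=1/(2\nu)$, namely
\begin{equation*}
G_0=\int_0^1q^2h(q)j_0(qx)\,dq,\qquad
h=\frac{2\Gamma(\nu)}{\sqrt\pi\,\Gamma(\nu-\frac12)}(1-q^2)^{\frac{3Q}{2}}.
\end{equation*}
Two integrations by parts put this in the form
$G_0=\int_0^\infty w_0j_2(qx)\,dq/q$. The weight is
$w_0=-\int_0^qt^3(dh/dt)\,dt$ for $q<1$, and $w_0=3/(2\nu)$ for
$q>1$. The response of $\bar\zeta$ is the limit of $G/(2S)$ as
$\mu\to0$. By Eqs.(\ref{Phi}) and (\ref{C0}), its weight is
$(1+Q)w_0/Q$ for $q<1$ and zero for $q>1$. The range $q>1$ carries
the fraction $3(\int q^2h\,dq)^2/\int q^2h^2dq$ of the Plancherel
norm of $G_0$. Writing
$\mathcal{P}_{iso}=\langle|\zeta_0(0)|^2\rangle$, we conclude that
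$\langle\bar\zeta\zeta_0^*(0)\rangle=\kappa\mathcal{P}_{iso}$ and
$\langle|\bar\zeta|^2\rangle=\kappa\mathcal{P}_{iso}(1+Q)/Q$, where
\begin{equation}\label{kappa}
\kappa(Q)=\frac{1+Q}{Q}\left[1-\frac{3B(\frac32,1+\frac{3Q}{2})^2}
{2B(\frac32,1+3Q)}\right]
\end{equation}
and $B$ is the beta function. For example, $\kappa(0)=0$,
$\kappa(\frac23)=\frac34$ and $\kappa(\infty)=1$. Hence
\begin{equation}\label{small}
\frac{\mathcal{P}}{\mathcal{P}_{iso}}=z^2+4\kappa Sz(1-z)
+4\kappa\frac{1+Q}{Q}S^2(1-z)^2.
\end{equation}

The vacuum fluctuations of the vectors are independent of the noise.
Their electric spectrum is $9H^4/(4\pi^2)$ per polarization
\cite{FO}, so they add $9H^4S(1-z)^2/(32\pi^2\rho_E)$ to
$\mathcal{P}$. For $\gamma N_k\ll1$, we have $1-z=4IN_k$ and
\begin{equation}\label{g2}
g_*=-I\Delta\left[16\kappa(Q)N_k+\frac{24N_k^2}{1+Q}
\frac{\mathcal{P}_{vac}}{\mathcal{P}_{iso}}\right],\qquad
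\mathcal{P}_{vac}=\frac{H^4}{4\pi^2\dot\phi^2}.
\end{equation}
If we include the inflaton vacuum fluctuations in
$\mathcal{P}_{iso}$ and let $Q\to0$, we recover the cold result
$-24IN_k^2$ for $\Delta=1$. In the strong regime, the second term is
smaller than the first by a factor of order $N_kH/(Q^{3/2}T)$, and we
drop it below. The first term does not diminish as $T/H$ grows,
because it comes from vector fluctuations induced by the thermal
inflaton fluctuations themselves.

\subsection{Case 2: $\eta=C(\phi)T^p$}

We now take $Q\to\infty$ at fixed $m$ and $p$, and use matched
asymptotic expansions as in the isotropic analysis of Graham and Moss
\cite{GM}. We extend the definition of $\beta$ to
\begin{equation*}
2\beta=3p+m(2S-1)
\end{equation*}
and assume $\beta>0$. This holds for any nearly isotropic triad, and
in all directions if $m<3p$.

For $x\gg1$, the non-oscillating solution of Eqs.(\ref{p2}) and
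(\ref{p3}) has $\chi=2S\zeta$ and $\delta=12\zeta$. In the region
$x\sim\sqrt Q$, Eq.(\ref{p1}) therefore reduces to
\begin{equation*}
\zeta'+\Big(\frac{x^2}{3Q}-2\beta\Big)\zeta=\frac{\hat\xi}{3Q}.
\end{equation*}
A unit impulse at $x_0$ gives
$\zeta=(3Q)^{-1}(x_0/x)^{2\beta}e^{-(x_0^2-x^2)/6Q}$. Integrating over
the noise, we find $\zeta=Z_0(x^2/4)^{-\beta}$ for
$1\ll x\ll\sqrt Q$, with
\begin{equation}\label{outer}
\langle|Z_0|^2\rangle=\mathcal{P}_0\Big(\frac{3Q}{4}\Big)^{2\beta}
\frac{\Gamma(\frac32+2\beta)}{\Gamma(\frac32)}.
\end{equation}
The impulse also excites vector and sound waves with amplitudes of
order $1/Q$. Their WKB envelopes are $\chi\propto x^{2+mS}$ and
$\delta\propto x^{4+2p}$, the latter changing to $x^{4-p/2}$ for
$x\gg Q$. All decay at least as fast as $x^2$. These waves, and the
noise injected at $x\sim1$, thus contribute $O(\mathcal{A}/Q^2)$ to
the spectrum, which is of relative order $Q^{-3/2-2\beta}$.

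In the region $x\ll\sqrt Q$, we drop the noise and eliminate $v$.
With $\partial=d/dN$, Eq.(\ref{p2}) is accompanied by
\begin{equation}\label{inner}
(\partial+m)\zeta=m\chi+\frac p4\delta,\qquad
(\partial+5)[(\partial+4-p)\delta+8\partial\zeta]
=x^2\Big(4\zeta-\frac\delta3\Big).
\end{equation}
The function $\mathcal{K}(t)=(1+t+t^2/3)e^{-t}$ satisfies
$\partial(\partial+5)\mathcal{K}(x\sqrt y)=yx^2\mathcal{K}(x\sqrt y)$.
We write $\hat\partial=2y\,d/dy$ and set
\begin{equation*}
\Big(\zeta,\ \chi,\ \frac p4\delta\Big)=\int_0^\infty
\Big(Z,\ \frac{2SZ}{1+y},\ \hat\partial Y\Big)
\mathcal{K}(x\sqrt y)\frac{dy}{y}.
\end{equation*}
This solves Eq.(\ref{p2}) identically. After integration by parts,
$\partial$ acts on the weights as $\hat\partial$, and
Eqs.(\ref{inner}) hold if
\begin{eqnarray}\nonumber
\hat\partial(Z-Y)&=&m\Big(\frac{2S}{1+y}-1\Big)Z,\\\label{ZY}
(1+3y)\hat\partial Y+3(4-p)yY&=&3p(1-2y)Z.
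\end{eqnarray}
The exponents of this system at $y=0$ are $0$ and $\beta$. We choose
the Frobenius solution $Z=y^\beta(1+O(y))$. It is regular for $y>0$
and grows at most as a power, so all boundary terms vanish. Its
large-$x$ behavior follows from
\begin{equation*}
\int_0^\infty y^{\beta-1}\mathcal{K}(x\sqrt y)\,dy
=\frac{\Gamma(\beta)\Gamma(\frac52+\beta)}{\Gamma(\frac52)}
\Big(\frac{x^2}{4}\Big)^{-\beta}
\end{equation*}
and has no oscillating part. Matching to Eq.(\ref{outer}) gives
\begin{equation}\label{strong}
\boxed{\;\frac{\mathcal{P}}{\mathcal{P}_0}=\Big(\frac{3Q}{4}\Big)^{2\beta}
\frac{\Gamma(\frac32+2\beta)}{\Gamma(\frac32)}
\left[\frac{\Gamma(\frac52)\int_0^\infty Z\,
\mathcal{K}(e^{-N_k}\sqrt y)\,dy/y}
{\Gamma(\beta)\Gamma(\frac52+\beta)}\right]^2.\;}
\end{equation}
This holds for any value of $\gamma N_k$. As a check, $p=0$ gives
$Y=0$ and $Z=y^\beta(1+y)^{-mS}$. The integral then tends to
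$B(\beta,m/2)$ for $mN_k\gg1$, which reproduces the limit
(\ref{closed}) of the exact solution.

For $p>0$ and $m\to0$, Eqs.(\ref{ZY}) give
$Z=Y=y^{3p/2}(1+3y)^{-2-2p}$. Shortly after Hubble crossing we have
$\mathcal{K}\simeq1$, so $\chi=2S\kappa_p\zeta$, where $\kappa_p$ is
the average of $(1+y)^{-1}$ with weight $Z\,dy/y$. The substitution
$t=3y/(1+3y)$ turns this into Euler's integral,
\begin{equation*}
\kappa_p=\frac{4+p}{4(1+p)}\,{}_2F_1\Big(1,\frac{3p}{2};3+2p;\frac23\Big),
\qquad\kappa_1\approx0.804,\quad\kappa_3\approx0.674.
\end{equation*}
The relaxation at the rate (\ref{gam}) multiplies $\zeta$ by
$z+2\kappa_pS(1-z)+O(m)$. Including the factor $Q^{2\beta}$, we find
for $\gamma N_k\ll1$
\begin{equation}\label{g3}
g_*=-I\Delta\Big[16\kappa_p\frac{4-p}{4+p}N_k+8\ln Q+O(1)\Big],
\end{equation}
where $O(1)$ is independent of $N_k$ and $Q$. For $p=3$, the
coefficient of $N_k$ is only $1.54$. This case approaches its
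asymptotic form slowly and requires $\eta/H\gtrsim10^4$ \cite{MG}.

\section{Intermediate and Logamediate Inflation}

By Eq.(\ref{sr}), the limit $|g_*|\lesssim0.03$ bounds
$|1-n|/\epsilon=I|\Delta|$ for any expansion law. Table \textbf{1}
lists the results. For a single vector, the gain over the cold model
comes from the thermal bath. For the triad, part of it comes from the
completed relaxation of $\zeta$ to $\chi$.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
Model & Formula & $-g_*/(I\Delta)$ & $|1-n|/\epsilon\lesssim$\\
\hline
Cold, one vector & \cite{cold} & $8.6\times10^4$ & $3.5\times10^{-7}$\\
$p=0$, $Q=10^2$, one vector & (\ref{g2}) & $9.7\times10^2$ & $3\times10^{-5}$\\
$p=3$, $Q=10^4$, one vector & (\ref{g3}) & $1.7\times10^2$ & $2\times10^{-4}$\\
$p=0$, $Q=10^2$, triad, $I=\frac15$ & (\ref{g1}) & $52$ & $6\times10^{-4}$\\
\hline
\end{tabular}
\caption{Bounds on the anisotropy at the common value $N_k=60$. The
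third row omits the $O(1)$ term of Eq.(\ref{g3}). A smaller $N_k$
weakens the first three bounds.}
\end{table}

In the strong regime, let $\mathcal{F}=\mathcal{P}/\mathcal{P}_0$.
Equation (\ref{sr}) gives
\begin{equation}\label{amp}
\mathcal{P}=\frac{3\sqrt{3\pi}}{16\pi^2C_r}Q^{\frac32}\mathcal{F}
\Big(\frac HT\Big)^3,\qquad C_rT^4=\frac32(1-I)\epsilon H^2.
\end{equation}
We keep $I$ constant and define $\omega=-\epsilon'/\epsilon^2$. The
factor $e^{-N_k}$ in Eq.(\ref{strong}) has a negligible effect on the
tilt for the warm models in the table. Hence
\begin{equation}\label{ns}
n_s-1=\frac{d\ln\mathcal{P}}{d\ln k}
=-\frac34(2-\omega)\epsilon+\Big(\frac32+2\beta\Big)\frac{Q'}{Q}.
\end{equation}
The vacuum tensor modes give $r=2H^2/(\pi^2\mathcal{P})$. The
anisotropic stress also sources tensor modes, at a rate of order
$I\Delta\epsilon\zeta$ per e-fold. We estimate their contribution to
$r$ to be of order $N_k^2(1-n)^2$, far below the observed limit in
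all the examples. We use $C_r=70$, as in \cite{SS}, and $n_s=0.97$.

\subsection{Intermediate Inflation}

The law $\bar a\propto\exp(\mu_0t^g)$, with $0<g<1$, gives
\begin{equation*}
\epsilon=\frac{1-g}{\mu_0gt^g},\qquad\omega=\frac{g}{1-g}.
\end{equation*}

\subsubsection{Case 1: $\eta=\eta(\phi)$}

If $\eta$ is constant, then $Q'/Q=\epsilon$ and
$n_s-1=(\frac34\omega+2\beta)\epsilon$. This is a blue tilt for the
triad and for $m\to0$, so this choice is excluded. The red tilt
reported in \cite{SS} results from defining $n_s-1$ with the opposite
sign.

If $Q$ is constant, Eq.(\ref{sr}) gives $\phi\propto t^{g/2}$ and
\begin{equation*}
V\propto\eta^2\propto\phi^{-\frac{4(1-g)}{g}},\qquad
f\propto\phi^{\frac{2-g}{g}}
\exp\Big[-\frac{(1+Q)g\phi^2}{4(1-I)(1-g)}\Big].
\end{equation*}
The tilt $n_s-1=-\frac34(2-\omega)\epsilon$ is red for $g<\frac23$.
Take $g=\frac12$, $Q=100$ and a triad with $I=\frac15$, so that
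$m=1$. The tilt fixes $\epsilon=0.04$, and Eq.(\ref{closed}) gives
$\mathcal{F}\approx6.0$. Equations (\ref{amp}) and (\ref{g1}) then
give
\begin{equation*}
\frac TH\approx1.3\times10^3,\quad H\approx1.5\times10^{-8},\quad
r\approx2\times10^{-8},\quad g_*\approx-10\Delta,
\end{equation*}
where $r$ is the vacuum part. All four constraints hold for
$|\Delta|\lesssim3\times10^{-3}$, which means
\begin{equation*}
|1-n|\lesssim2\times10^{-5}.
\end{equation*}
Here $I\int\epsilon\,dN\approx0.2$, so slow-roll corrections of a few
tens of percent are expected. In the cold single-vector model,
$r=16\epsilon<0.036$ allows only $|1-n|\lesssim8\times10^{-10}$.

\subsubsection{Case 2: $\eta=C(\phi)T^3$}

Now $Q\propto C\epsilon^{3/4}H^{1/2}$, and $2\beta\simeq9$ for a
single vector with small $I$. Equation (\ref{ns}) becomes
\begin{equation}\label{ns3}
n_s-1=-\frac38(18+19\omega)\epsilon+\frac{21}{2}\frac{C'}{C}.
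\end{equation}
For constant $C$ and $g=\frac12$, we obtain
$\epsilon\approx2.2\times10^{-3}$. At $Q=10^4$, the amplitude
requires $T/H\sim10^{12}$, and $r$ is negligible. The corresponding
low energy scale reduces $N_k$, so the third row of Table \textbf{1}
is conservative. It allows $|1-n|$ up to about $4\times10^{-7}$. For
the choice $C=\eta_0/\phi^2$ of \cite{SS}, we have
$(C'/C)^2=16C_rT/(\eta_0H)$, so slow roll requires an extremely large
$\eta_0$.

\subsection{Logamediate Inflation}

The law $\bar a\propto\exp(\mu_0L^\psi)$, with $L=\ln t$ and
$\psi>1$, gives
\begin{equation*}
\epsilon=\frac{L-\psi+1}{\mu_0\psi L^\psi},\qquad
\omega=\frac{(\psi-1)(L-\psi)}{(L-\psi+1)^2}.
\end{equation*}
We consider the late-time branch $L>\psi$, on which
$0<\omega\leq(\psi-1)/4$.

\subsubsection{Case 1: $\eta=\eta(\phi)$}

Since $\omega>0$, a constant $\eta$ again gives a blue tilt. A
constant $Q$ gives a red tilt on the whole branch if $\psi<9$. For
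the same triad as before, with $\psi=2$, the amplitude and tilt are
reproduced at $\mu_0\approx1$ and $L\approx22$. There
$\epsilon\approx0.02$, the vacuum part of $r$ is about $10^{-8}$, and
the quadrupole allows $|1-n|\lesssim1\times10^{-5}$.

\subsubsection{Case 2: $\eta=C(\phi)T^3$}

For constant $C$ and $L\gg\psi$, Eq.(\ref{ns3}) gives
$n_s-1\simeq-\frac{27}{4}\epsilon$. Thus
$\epsilon\approx4.4\times10^{-3}$, and a single vector with $Q=10^4$
allows $|1-n|$ up to about $10^{-6}$.

\section{Concluding Remarks}

We have obtained the direction-dependent curvature spectrum of warm
inflation with vector fields, on a background that satisfies the
shear equation. For $p=0$, the late-time thermal spectrum
(\ref{exact}) is exact in the dissipation ratio, the backreaction and
the direction, and Eq.(\ref{small}) covers incomplete relaxation. For
temperature-dependent dissipation, Eq.(\ref{strong}) gives the
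strong-regime spectrum at any backreaction with $\beta>0$. The two
derivations are independent and agree where they overlap.

A single vector with $\gamma N_k\gg1$ is excluded by Gauss's law. For
weaker backreaction, the thermal bath replaces the cold quadrupole
$-24IN_k^2$ by one linear in $N_k$. The allowed value of
$|1-n|/\epsilon$ then increases by factors of about $90$ and $500$ in
our examples, and by more than $10^3$ for the triad. The obstacle
found in \cite{BMPR,FO} is also removed. Vacuum fluctuations add
$3H^2/(2\pi^2\epsilon)$ to $I$ in each e-fold. This is
$2.5\times10^{-8}$ in the cold model, but of order $10^{-15}$ or less
in the warm examples.

Both expansion laws admit warm anisotropic models that satisfy the
constraints on $\mathcal{P}$, $n_s$, $r$ and $g_*$. The value
$n\approx0.5$ of \cite{SS} is not possible, and our examples reach
$|1-n|\sim10^{-5}$.

These results hold in linear theory at leading order in slow roll,
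for a perfect fluid with white noise. For $p>0$, we have not solved
the equations at intermediate $Q$. A small $I$ still requires a tuned
kinetic function, and both expansion laws need a separate mechanism
to end inflation. We have not computed the bispectrum, which may
restrict the strongly dissipative examples further.

\begin{thebibliography}{40}

\bibitem{data} Akrami, Y. et al.: Astron. Astrophys.
\textbf{641}(2020)A10; Ade, P.A.R. et al.: Phys. Rev. Lett.
\textbf{127}(2021)151301; Louis, T. et al.: arXiv:2503.14452.

\bibitem{KK} Kim, J. and Komatsu, E.: Phys. Rev. D
\textbf{88}(2013)101301.

\bibitem{Wald} Wald, R.M.: Phys. Rev. D \textbf{28}(1983)2118.

\bibitem{MS} Maleknejad, A. and Sheikh-Jabbari, M.M.: Phys. Rev. D
\textbf{85}(2012)123508.

\bibitem{GMV} Golovnev, A., Mukhanov, V. and Vanchurin, V.: J. Cosmol.
Astropart. Phys. \textbf{06}(2008)009.

\bibitem{HCP} Himmetoglu, B., Contaldi, C.R. and Peloso, M.: Phys.
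Rev. Lett. \textbf{102}(2009)111301.

\bibitem{WKS} Watanabe, M., Kanno, S. and Soda, J.: Phys. Rev. Lett.
\textbf{102}(2009)191302.

\bibitem{cold} Watanabe, M., Kanno, S. and Soda, J.: Prog. Theor.
Phys. \textbf{123}(2010)1041; Dulaney, T.R. and Gresham, M.I.: Phys.
Rev. D \textbf{81}(2010)103532.

\bibitem{BMPR} Bartolo, N., Matarrese, S., Peloso, M. and
Ricciardone, A.: Phys. Rev. D \textbf{87}(2013)023504.

\bibitem{FO} Fujita, T. and Obata, I.: J. Cosmol. Astropart. Phys.
\textbf{01}(2018)049.

\bibitem{triad} Yamamoto, K., Watanabe, M. and Soda, J.: Class.
Quantum Grav. \textbf{29}(2012)145008; Chen, C.-B.: J. Cosmol.
Astropart. Phys. \textbf{11}(2024)063; arXiv:2605.28752.

\bibitem{Berera} Berera, A.: Phys. Rev. Lett. \textbf{75}(1995)3218.

\bibitem{GM} Graham, C. and Moss, I.G.: J. Cosmol. Astropart. Phys.
\textbf{07}(2009)013.

\bibitem{BBMR} Bastero-Gil, M., Berera, A., Moss, I.G. and Ramos,
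R.O.: J. Cosmol. Astropart. Phys. \textbf{05}(2014)004.

\bibitem{MG} Mirbabayi, M. and Gruzinov, A.: arXiv:2205.13227.

\bibitem{Barrow} Barrow, J.D.: Phys. Lett. B \textbf{235}(1990)40;
Barrow, J.D. and Nunes, N.J.: Phys. Rev. D \textbf{76}(2007)043501.

\bibitem{SS} Sharif, M. and Saleem, R.: arXiv:1311.7680.

\bibitem{SK} Setare, M.R. and Kamali, V.: arXiv:1309.2452.

\bibitem{KMSU} Kanno, S., Mukuno, A., Soda, J. and Ueda, K.: Phys.
Rev. D \textbf{107}(2023)063524.

\bibitem{mix} Huenupi, J., Mu\~noz, C., Palma, G.A. and Sypsas, S.:
arXiv:2606.18248; Pinol, L.: arXiv:2607.15251.

\bibitem{GR} Gradshteyn, I.S. and Ryzhik, I.M.: \textit{Table of
Integrals, Series, and Products} (Academic Press, 2007), section
7.512.

\end{thebibliography}
\end{document}
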